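\documentclass{amsart}
\usepackage[a4paper, total={6in, 9.5in}]{geometry}
\usepackage{mathtools, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dset}{\mathbf{dSet}}
\newcommand{\qcat}{\mathbf{sSet}_{\mathrm{qCat}}}
\newcommand{\dspop}{\mathbf{sSet}^{\Omega^\mathrm{op}}_{\mathrm{Op}}}
\newcommand{\dspcss}{\mathbf{sSet}^{\Omega^\mathrm{op}}_{\mathrm{CSS}}}
\newcommand{\sspcat}{\mathbf{sSet}^{\Delta^\mathrm{op}}_{\mathrm{Cat}}}
\newcommand{\sspcss}{\mathbf{sSet}^{\Delta^\mathrm{op}}_{\mathrm{CSS}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\NN}{\mathbb{N}}
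\newcommand{\II}{\mathbb{I}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cosk}{\mathrm{cosk}}
\DeclareMathOperator*{\colim}{colim}

\title[Fibrations of dendroidal spaces]{Fibrations and generating trivial cofibrations\\ for the theory of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the fibrations of the Candeias--Guti\'errez model structure on dendroidal spaces, which had been described only between fibrant objects. They are the retracts of transfinite towers of base changes of isofibrations between dendroidal Segal spaces, and towers of every ordinal length are needed. We also prove that the least cardinality of a set of generating trivial cofibrations is exactly $2^{\aleph_0}$. Both results hold for the Cisinski--Moerdijk model structures as well. For the model structures of Moser--Nuiten, Rezk and Joyal the description of the fibrations is the same, and the least total size of a generating set is the dominating number $\fd$. In particular, the trivial cofibrations of the Joyal model structure are not generated by countably many maps between countable simplicial sets.
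\end{abstract}

\maketitle

\section{Introduction}
The homotopy theory of $\infty$-operads can be presented by presheaves on the category $\Omega$ of trees of Moerdijk--Weiss~\cite{MW}. Cisinski and Moerdijk gave two such presentations, the operadic model structure on $\dset$ and the model structure $\dspcss$ for complete dendroidal Segal spaces~\cite{CM1,CM2}. Candeias and Guti\'errez~\cite{CG}, extending work of Moser and Nuiten~\cite{MN} on simplicial spaces, have added a third one that dispenses with completeness. Their main theorem provides a cofibrantly generated model structure $\dspop$, Quillen equivalent to the other two. Its cofibrations are the normal monomorphisms which, up to homotopy, add a set to the space of colours, and its fibrant objects are all the dendroidal Segal spaces. \emph{Between fibrant objects}, the weak equivalences are the Dwyer--Kan equivalences and the fibrations are the isofibrations.

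For weak equivalences the restriction to fibrant objects is harmless, since they can be tested after fibrant replacement. For fibrations it is a real restriction. The generating trivial cofibrations come from an accessibility argument, and the theorem does not say which maps with a non-fibrant target are fibrations. The same gap is familiar from the Joyal model structure $\qcat$. The problems of describing its fibrations and its generating trivial cofibrations are recorded as open by Stevenson~\cite{St}, who proposed that the fibrations are the inner fibrations inducing isofibrations of homotopy categories. Campbell~\cite{Ca} refuted this description. Standard cardinality arguments show that the $2^{\aleph_0}$ trivial cofibrations between countable objects generate, but leave open whether a countable list, like that of the horns, would do.

The goal of this paper is to remove the fibrancy hypothesis and to find the exact size of a generating set. A \emph{tower of length $\alpha$} over an object $Y$ is an inverse system $(E^\beta)_{\beta\le\alpha}$ with $E^0=Y$, in which $E^\delta=\lim_{\beta<\delta}E^\beta$ for limit ordinals $\delta$ and each $E^{\beta+1}\to E^\beta$ is a base change of a fibration between fibrant objects. The \emph{height} of a map $f\colon X\to Y$ is the least $\alpha$, if there is one, such that $X$ is a retract over $Y$ of the top $E^\alpha$ of such a tower. Every map $f$ has a \emph{canonical tower} $(Y^\alpha)$ under $X$. To obtain $Y^{\alpha+1}$, one replaces $X\to Y^\alpha$ by a fibration between fibrant objects and pulls this back to $Y^\alpha$. Our main result is the following (see Theorems~\ref{th:fib}, \ref{th:height} and~\ref{th:dend}).

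\begin{thm}\label{th:main}
The model structure $\dspop$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] A map $f\colon X\to Y$ of arbitrary dendroidal spaces is a fibration if and only if it is a retract of a transfinite tower of base changes of isofibrations between dendroidal Segal spaces. This happens if and only if $X\to Y^\alpha$ has a retraction over $Y$ for some ordinal~$\alpha$.
\item[{\rm (ii)}] Every ordinal is the height of some fibration.
\item[{\rm (iii)}] The trivial cofibrations are generated by $2^{\aleph_0}$ maps between countable objects. They are not generated by fewer than $2^{\aleph_0}$ maps, however large their sources and targets.
\end{itemize}
The same holds for $\dspcss$ and $\dset$, with their own fibrations between fibrant objects in {\rm (i)}.
\end{thm}

Slicing over the trivial tree $\eta$ gives the model structures $\sspcat$ of Moser--Nuiten, $\sspcss$ of Rezk~\cite{Re} and $\qcat$ of Joyal. In these, a generating set can be merged into one map by taking its coproduct, so the meaningful invariant is its \emph{total size}, the sum of the cardinalities of the targets. Recall that a set $D$ of functions $\NN\to\NN$ is \emph{dominating} if every function is pointwise bounded by a member of $D$. The least cardinality $\fd$ of such a set satisfies $\aleph_1\le\fd\le2^{\aleph_0}$, and it is consistent that both inequalities are strict~\cite{Bl}. The answer to the counting problem now changes (see Theorem~\ref{th:lin}).

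\begin{thm}\label{th:main2}
Statements {\rm (i)} and {\rm (ii)} hold for $\sspcat$, $\sspcss$ and $\qcat$, with their own fibrations between fibrant objects. In each of them, the least total size of a set of generating trivial cofibrations is $\fd$, and it is attained by $\fd$ maps between countable objects.
\end{thm}

The generating sets we construct are defined by a recursion on finite objects, and are not given in closed form as the horns are. The lower bounds show that no countable list of countable maps can replace them.

Several of our tools have a history. In the terminology of Hess~\cite{He} and of Bayeh et al.~\cite{BHK}, statement (i) is a Postnikov presentation of the fibrations. One step of the canonical tower is the homotopical version of a construction of Cassidy, H\'ebert and Kelly~\cite{CHK}, and a transfinite tower converging to a localization appears in Dror--Dwyer~\cite{DD}. Here convergence needs a proof, because the small object argument does not dualize to presheaves. The upper bounds use Smith's solution set argument~\cite{Be}. Like Campbell's example, the maps behind our lower bounds are trivial cofibrations that resemble fibrations. Their new feature is an infinite regress: each colour is isomorphic to a base colour, but only by an argument that involves a further colour. The existence of the six model structures is taken from the papers cited above.

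\bigskip
\noindent\textbf{Organization of the paper.}
Section~2 collects the background and sets up a finitary test for weak equivalences. In Section~3 we prove that the canonical tower converges and deduce the description of the fibrations. Section~4 associates a map to each weighted directed graph and uses these maps to realize all heights. Section~5 contains the upper and lower bounds for generating sets, and Section~6 gives an application to quasi-categories.

\section{Preliminaries}
In this section we fix notation and recall the results we need. We refer to \cite{CG,HM} for the basic theory.

\subsection{Dendroidal sets and spaces}
We write $C_k$ for the corolla with $k$ leaves and $\tau_d\dashv N_d$ for the nerve adjunction between dendroidal sets and operads. Simplicial sets are regarded as dendroidal sets over $\eta$, and dendroidal sets as discrete dendroidal spaces. For a dendroidal space $B$ we write $\overline B$ for the dendroidal set $T\mapsto\pi_0B_T$. For a dendroidal set we put $\overline B=B$.

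Let $Z$ be a dendroidal set. The operad $\tau_dZ$ is generated by the dendrices of corolla shape, with their symmetric group actions. The relations say that the degenerate $1$-simplex $1_x$ is an identity, and that the inner face of a dendrex with two vertices is the composite of its outer faces. A $1$-simplex is \emph{invertible in $Z$}, or two colours are \emph{isomorphic in $Z$}, if this holds in $\tau_dZ$. A \emph{triangle $ba=c$} is a $2$-simplex with $d_2=a$, $d_0=b$ and $d_1=c$. We write $Z[ba=c]$ for the result of attaching one to $Z$ along its boundary, and similarly for families of triangles.

\subsection{Six model structures}
Throughout, $\cM$ is one of $\dspop$, $\dspcss$, $\dset$ (the \emph{dendroidal cases}) or one of their slices $\sspcat$, $\sspcss$, $\qcat$ over $\eta$ (the \emph{linear cases}). A \emph{basic fibration} is a fibration between fibrant objects. We use the following known facts.
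\begin{itemize}
\item[(F1)] The structures $\dspop$ and $\dspcss$ have the same weak equivalences \cite[Lemma~5.6]{CG}. The inclusion $\dset\to\dspcss$ is left Quillen \cite[Section~6]{CM2}, and hence so is $\dset\to\dspop$. In the linear cases weak equivalences are closed under finite products, since the Joyal and Rezk structures are cartesian and all their objects are cofibrant.
\item[(F2)] A cofibration is trivial if and only if it lifts against all basic fibrations \cite[Lemma~7.14]{JT}.
\item[(F3)] Call a horn $\Lambda^0[2]\to Z$ \emph{special} if its $1$-simplex $01$ is invertible, and a horn $\Lambda^2[2]\to Z$ special if $12$ is invertible. Inner fibrations between quasi-categories admit relative fillers for special horns \cite[Theorem~2.2]{Jo}. By (F2), attaching a $2$-simplex to a dendroidal set along a special horn is a trivial cofibration.
\item[(F4)] Spine inclusions of trees are inner anodyne. If $J$ is the nerve of the free-living isomorphism, then $\{0\}\to J$ is a trivial cofibration and every invertible $1$-simplex of a quasi-category extends to $J$ \cite{HM}.
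\end{itemize}

In each case $\cM$ is the category of presheaves on a countable category. The \emph{size} $|X|$ of an object is the cardinality of the disjoint union of its values, and \emph{finite} means finitely presentable. Up to isomorphism there are countably many finite objects, and there are countably many maps between any two of them.

\begin{lem}\label{lm:finitary}
There are countable sets $\cI$ and $\cJ$ of maps between finite objects of $\cM$ such that:
\begin{itemize}
\item[{\rm (i)}] $\cI$ generates the cofibrations and $\cJ$ consists of trivial cofibrations.
\item[{\rm (ii)}] If $Y\to*$ and $p\colon X\to Y$ have the right lifting property against $\cJ$, then $p$ is a basic fibration.
\end{itemize}
\end{lem}

\begin{proof}
For $\cI$ take the usual generators; for $\dspop$ see \cite[Definition~4.3]{CG}. Let $\II$ be the finite simplicial set consisting of $1$-simplices $a\colon0\to1$ and $l,r\colon1\to0$ and triangles $la=1_0$ and $ar=1_1$, and let $\iota\colon\{0\}\to\II$ be the inclusion. To lift $\iota$ against a basic fibration of $\qcat$, lift $a$ to an invertible $1$-simplex and apply (F3) twice. So $\iota$ is a trivial cofibration. Every invertible $1$-simplex of a quasi-category extends to $\II$. Hence a map of quasi-categories that lifts against $\iota$ induces an isofibration of homotopy categories.

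For $\dset$ we may therefore take the inner horn inclusions and $\iota$, by \cite[Theorem~2.4]{CM1}. Let $\cJ_0$ be the set of finite maps of \cite[Definition~4.9]{CG}, which detects Segal spaces and the Reedy fibrations between them. For $\dspop$ we take $\cJ_0\cup\{\iota\}$. This works because, for a Segal space $X$, the linear part of $X_{-,0}$ is a quasi-category with the same homotopy category \cite[Lemma~2.14]{MN}.

For $\dspcss$ we add to $\cJ_0$ the pushout products of $\iota$ with the maps $\partial\Delta[n]\to\Delta[n]$ in the space direction. If $X$ is Segal, then $\mathrm{Map}(\II,X)\to X_{\mathrm{hoeq}}$ is a trivial fibration, because its fibre over $a$ is a product of homotopy fibres of the equivalences given by pre- and postcomposition with $a$. So if $\mathrm{Map}(\II,X)\to X_\eta$ is a trivial fibration, then $X$ is complete. In the linear cases, keep the maps that lie over $\eta$.
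\end{proof}

\begin{lem}\label{lm:esssurj}
If $j\colon A\to B$ is a trivial cofibration of $\cM$, then every colour of $\overline B$ is isomorphic in $\overline B$ to a colour coming from $A$.
\end{lem}

\begin{proof}
By (F1), $j$ is a weak equivalence of $\dspop$. Factor it there as a trivial cofibration $A\to A'$ followed by a trivial fibration, which is surjective on colours. Let $P=\tau_d\overline B$, and let $P'$ be its full suboperad on the colours isomorphic to one coming from $A$. Then $N_dP'\to N_dP$ is an isofibration of dendroidal Segal spaces. Thus $A'\to B\to N_dP$ lifts to $N_dP'$, and $P'=P$.
\end{proof}

\subsection{Defects}
We regard commutative squares as morphisms $f\to g$ of the arrow category $\cM^{[1]}$. Give this category the Reedy model structure with levelwise cofibrations and weak equivalences, whose fibrant objects are the basic fibrations. For $f\colon X\to Y$, apply the small object argument for $\cJ$, with $\omega$ steps, first to $Y\to*$ and then to $X\to\widetilde Y$. This gives a basic fibration $Rf\colon\widetilde X\to\widetilde Y$ and a natural trivial cofibration $f\to Rf$ in $\cM^{[1]}$. Since $\cJ$ is a countable set of finite maps, $R$ preserves filtered colimits, and $\widetilde X$ and $\widetilde Y$ have size at most $\max(\aleph_0,|X|,|Y|)$.

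\begin{defn}
A \emph{defect} of $f$ is a square $i\to Rf$ with $i\in\cI$. A square $f\to g$ \emph{resolves} this defect if the composite $i\to Rf\to Rg$ has a diagonal filler.
\end{defn}

If $f\to g$ resolves a defect, then so does any composite $f\to g\to g'$.

\begin{lem}\label{lm:defects}
The following hold.
\begin{itemize}
\item[{\rm (i)}] A square $f\to w$ to a weak equivalence resolves all defects of $f$.
\item[{\rm (ii)}] If $g=\colim g_a$ is a filtered colimit and $f\to g_a\to g$ resolves a defect, then so does $f\to g_a\to g_b$ for some $b$.
\item[{\rm (iii)}] The colimit of $g_0\to g_1\to\cdots$ is a weak equivalence if each defect of each $g_m$ is resolved by some $g_m\to g_n$. Weak equivalences are closed under filtered colimits.
\item[{\rm (iv)}] If the composite $f\to g\to Rg$ has a diagonal filler, then $u\colon f\to g$ resolves all defects of $f$.
\end{itemize}
\end{lem}

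\begin{proof}
A map $f$ is a weak equivalence if and only if $Rf$ lifts against $\cI$. This gives (i), and also (ii) and (iii), since $R$ preserves filtered colimits and the maps of $\cI$ are finite.

For (iv), let $E$ be the source of $Rg$. The filler factors $f\to Rg$ through the fibrant arrow $\id_E$. Extending along $f\to Rf$, we get a square $u'\colon Rf\to\id_E\to Rg$ which agrees with $Ru$ on $f$. Hence there is a right homotopy $H\colon Rf\to P$ from $u'$ to $Ru$, where $P$ is a path object for $Rg$. Let $c\colon i\to Rf$ be a defect, with $i\colon A\to B$. A filler for a square out of $i$ is the same as an extension along the cofibration $i\to\id_B$. Now $u'c$ has a filler and the first projection $P\to Rg$ is a trivial fibration. So $Hc$ has a filler, and therefore so does $Ru\circ c$.
\end{proof}

\section{Towers of fibrations}
In this section we prove part (i) of Theorem~\ref{th:main} for all six model structures. Fibrations are closed under base change, limits of towers and retracts, so any map that has a height is a fibration. We have to prove the converse.

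\subsection{The canonical tower}
\begin{defn}
Let $f\colon X\to Y$ be a map. Define factorizations $X\xrightarrow{f^\alpha}Y^\alpha\to Y$ as follows. Put $f^0=f$. If $Rf^\alpha\colon\widetilde X^\alpha\to\widetilde Y^\alpha$, put
$$Y^{\alpha+1}=Y^\alpha\times_{\widetilde Y^\alpha}\widetilde X^\alpha,$$
and let $f^{\alpha+1}$ be the induced map. At limit ordinals take the limit.
\end{defn}

\begin{prop}\label{pr:universal}
The map $f$ has height at most $\alpha$ if and only if $f^\alpha$ has a retraction over $Y$.
\end{prop}

\begin{proof}
A retraction exhibits $X$ as a retract of $Y^\alpha$. Conversely, let $X$ be a retract over $Y$ of the top of a tower $(E^\beta)_{\beta\le\alpha}$, padded with identities if necessary. It suffices to construct compatible maps $Y^\beta\to E^\beta$ under $X$, starting from $\id_Y$. Limit steps are immediate. If $E^{\beta+1}\to E^\beta$ is a base change of the basic fibration $q$, then the map $Y^\beta\to E^\beta$ gives a square $f^\beta\to q$. This extends to $Rf^\beta\to q$, which induces the required map of pullbacks.
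\end{proof}

\subsection{Convergence}
Fix $f\colon X\to Y$ and an infinite cardinal $\kappa\ge|X|,|Y|$. Put
$$\kappa_0=\kappa,\qquad\kappa_{n+1}=(2^{\kappa_n})^+,\qquad\lambda=\sup_n\kappa_n.$$
An object $W$ under $X$ is \emph{small} if $|W|\le\kappa$, and \emph{acyclic} if $X\to W$ is a weak equivalence. A map $W\to V$ under $X$ is \emph{resolving} if it resolves all defects of $X\to W$. By Lemma~\ref{lm:defects}, maps to acyclic objects are resolving, the maps $Y^{\alpha+1}\to Y^\alpha$ are resolving, and the colimit of a sequence of resolving maps is acyclic.

\begin{lem}\label{lm:small}
A resolving map $W\to V$ with $W$ small factors through a resolving map $W\to W'$ with $W'$ small. If $V$ is acyclic, then $W\to V$ factors through a small acyclic object.
\end{lem}

\begin{proof}
The object $V$ is the $\kappa^+$-filtered union of its small subobjects containing the image of $W$, and $X\to W$ has at most $\kappa$ defects. So the first claim follows from Lemma~\ref{lm:defects}(ii). For the second, apply the first $\omega$ times and take the colimit.
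\end{proof}

\begin{lem}\label{lm:persist}
For every map $W\to Y^{\kappa_{n+1}}$ under $X$ with $W$ small, the composite $W\to Y^{\kappa_n}$ factors through an acyclic object.
\end{lem}

\begin{proof}
By induction, $|Y^\alpha|\le2^{\kappa_n}$ for $\alpha\le\kappa_n$. So up to isomorphism there are at most $2^{\kappa_n}$ maps under $X$ from a small object to $Y^{\kappa_n}$. For $\beta\ge\kappa_n$, let $P_\beta$ be the set of those that lift to $Y^\beta$ under $X$. These sets decrease, so $P_\beta=P_{\beta+1}$ for some $\beta<\kappa_{n+1}$.

Any member $W\to Y^{\kappa_n}$ of $P_\beta$ lifts to $Y^{\beta+1}$, and the composite $W\to Y^{\beta+1}\to Y^\beta$ is resolving. By Lemma~\ref{lm:small} it factors through a resolving map $W\to W'$ with $W'$ small, and $W'\to Y^{\kappa_n}$ again lies in $P_\beta$. The map in the statement lies in $P_\beta$. Iterating from it gives a sequence of resolving maps over $Y^{\kappa_n}$, whose colimit is acyclic.
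\end{proof}

\begin{thm}\label{th:converge}
The map $f^\lambda\colon X\to Y^\lambda$ is a weak equivalence.
\end{thm}

\begin{proof}
Factor $f^\lambda$ as a trivial cofibration $X\to Z$ followed by a fibration $q\colon Z\to Y^\lambda$. The composites $q_n\colon Z\to Y^{\kappa_n}$ are fibrations. We show that $q$ lifts against $\cI$.

\emph{Step 1: if $i\colon A\to B$ is a cofibration between countable objects, then every square $i\to q_{n+1}$ acquires a filler after composition with $q_{n+1}\to q_n$.} By Lemma~\ref{lm:small}, the map $X\amalg A\to Z$ factors through a small acyclic object $Z'$. The pushout $W=Z'\amalg_AB$ is small and maps to $Y^{\kappa_{n+1}}$. By Lemma~\ref{lm:persist}, $W\to Y^{\kappa_n}$ factors through an acyclic object $W'$. The map $w\colon Z'\to W'$ is a weak equivalence by 2-out-of-3, and our square factors as $i\to w\to q_n$. Write $w$ as a trivial cofibration followed by a trivial fibration. Lifting $i$ against the latter and the former against $q_n$ gives the filler.

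\emph{Step 2: passage to the limit.} Consider a square from $i\colon A\to B$ in $\cI$ to $q$, with bottom map $b\colon B\to Y^\lambda$. In the model category of objects under $A$ and over $Y$, the object $B$ is cofibrant, while $Z$, $Y^\lambda$ and the $Y^{\kappa_n}$ are fibrant. Choose there a cosimplicial frame $B^\bullet$ with $B^0=B$ and with $B^1$ a countable cylinder. The functor $\mathrm{Hom}(B^\bullet,-)$ preserves limits and sends fibrations to Kan fibrations \cite[Section~5.4]{Ho}. Put
$$M=\mathrm{Hom}(B^\bullet,Z),\qquad M_n=\mathrm{Hom}(B^\bullet,Y^{\kappa_n}).$$
Then $(M_n)$ is a tower of Kan fibrations between Kan complexes, and $M\to\lim M_n$ is a Kan fibration. We must lift the vertex $b=(b_n)$ of $\lim M_n$ to $M$.

By Step 1 applied to $i$, each $b_n$ lifts to a vertex $z_n$ of $M$. Step 1 applied to $B\amalg_AB\to B^1$ says the following. If $z,z'$ are vertices of $M$ whose images in $M_{n+1}$ are joined by a $1$-simplex, then the image of this $1$-simplex in $M_n$ lifts to a $1$-simplex from $z$ to $z'$. This has two consequences. First, for $n\ge1$ the vertices $z_n$ and $z_1$ have the same image in $M_1$, so they lie in the same component of $M$. Hence $b$ and $qz_1$ have the same image in $\lim\pi_0M_n$. Second, with base points coming from $z_1$, the image of $\pi_1M_{n+1}$ in $\pi_1M_n$ equals the image of $\pi_1M$. So the tower $(\pi_1M_n)$ satisfies the Mittag-Leffler condition and its $\lim^1$ is trivial. By the Milnor exact sequence
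$$*\longrightarrow{\lim}^1\pi_1M_n\longrightarrow\pi_0\lim M_n\longrightarrow\lim\pi_0M_n$$
of \cite[Chapter~IX, \S3]{BK}, the vertices $b$ and $qz_1$ lie in the same component. As $M\to\lim M_n$ is a Kan fibration, $b$ lifts.
\end{proof}

\subsection{Description of the fibrations}
It remains to treat trivial fibrations. We first observe that heights add: if $X\to Y'$ has height at most $\alpha$ and $Y'\to Y$ has height at most $\beta$, then the composite has height at most $\beta+\alpha$. Indeed, if $E^\beta\to Y'$ is a retraction from the top of a tower over $Y$, pull the tower over $Y'$ back along it and concatenate the two towers.

\begin{lem}\label{lm:trivfib}
Every trivial fibration $p\colon X\to Y$ has height at most $2$.
\end{lem}

\begin{proof}
Suppose first that $p$ lifts against all normal monomorphisms. We use a direct image argument that goes back to Joyal. Let $m\colon Y\to\widetilde Y$ be a monomorphism to a fibrant object, and let $m_*$ be right adjoint to pullback along $m$. Then $m^*m_*p\cong p$. Since $m^*$ preserves normal monomorphisms, $m_*p$ is a trivial fibration over $\widetilde Y$, hence a basic fibration. So $p$ has height at most $1$.

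This leaves $\dspop$ and $\sspcat$, for which the argument is the same. By \cite[Proposition~4.4]{CG}, the map $p_\eta\colon K\to L$ is a surjective Kan fibration and the relative matching maps of $p$ at all trees $T\ne\eta$ are trivial fibrations. Write $\cosk$ for the right adjoint of evaluation at $\eta$, and factor $p$ as
$$X\longrightarrow Y\times_{\cosk L}\cosk K\longrightarrow Y.$$
The first map is an isomorphism at $\eta$. It has the same relative matching maps as $p$ at $T\ne\eta$, because $\partial T$ contains all edges of $T$. So it is a Reedy trivial fibration, and has height at most $1$ by the first paragraph.

For the second map, choose anodyne maps $K\to K'$ and $L\to L'$ and a Kan fibration $K'\to L'$ of Kan complexes extending $p_\eta$. This fibration is surjective, being so on components. By right properness the monomorphism $K\to L\times_{L'}K'$ is anodyne, so it has a retraction over $L$. The map $\cosk K'\to\cosk L'$ is a trivial fibration between Segal spaces, since its matching maps at $T\neq\eta$ and all Segal maps are isomorphisms. Thus the second map is a retract of a base change of a basic fibration.
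\end{proof}

\begin{thm}\label{th:fib}
For a map $f\colon X\to Y$ in $\cM$, with $\lambda$ as above, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $f$ is a fibration.
\item[{\rm (ii)}] $f$ is a retract of a transfinite tower of base changes of basic fibrations.
\item[{\rm (iii)}] $f^\alpha\colon X\to Y^\alpha$ has a retraction over $Y$ for some $\alpha$.
\item[{\rm (iv)}] $f^{\lambda+2}$ has a retraction over $Y$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iv) implies (iii), (iii) implies (ii) and (ii) implies (i). Let $f$ be a fibration. By Theorem~\ref{th:converge}, $f^\lambda$ factors as a trivial cofibration $X\to Z$ followed by a trivial fibration $Z\to Y^\lambda$. Lifting $X\to Z$ against $f$ exhibits $X$ as a retract of $Z$ over $Y$. By Lemma~\ref{lm:trivfib}, $Z\to Y$ has height at most $\lambda+2$, and hence so does $f$. Proposition~\ref{pr:universal} gives (iv).
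\end{proof}

\section{Maps associated to directed graphs}
We now construct the examples responsible for all our lower bounds.

\subsection{Construction}
Distinguish a first leaf in each corolla $C_k$ with $k\ge1$, and let $\circ$ denote grafting on that leaf. Put $S_k=C_k\circ C_k$. Let $T_k$ be obtained from $C_k$ by grafting $C_0$ on every leaf except the first, so that $T_1=C_1$.

Let $G$ be a directed graph without loops, each of whose arrows $e$ has a \emph{weight} $k(e)\in\NN$. If all weights are at most $1$, put $U=\eta$. Otherwise let $U$ be the union of the images of the $\Omega[T_k]$, $k\ge1$, in the terminal dendroidal set. In both cases $U$ has one colour $v$ and at most one dendrex of each shape. Write $\gamma_k$ for its dendrex of shape $C_k$, when there is one. The only $1$-simplex of $U$ is $\gamma_1=1_v$, so the dendrex of shape $T_k$ shows that
\begin{equation}\label{eq:unit}
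\gamma_k(-,\gamma_0,\dots,\gamma_0)=1_v\quad\text{in }\tau_dU.
\end{equation}

\begin{defn}\label{df:UG}
The normal monomorphism $p_G\colon U\to U[G]$ is built in three steps.
\begin{itemize}
\item[(a)] For each vertex $s$ of $G$, adjoin a colour $x_s$, two $1$-simplices $a_s\colon v\to x_s$ and $l_s\colon x_s\to v$, and a triangle $l_sa_s=1_v$. For each arrow $e\colon s\to t$, adjoin a $1$-simplex $b_e\colon x_t\to x_s$ and a triangle $b_ea_t=a_s$. Adjoin also $c_e\colon x_s\to x_t$ if $k(e)=0$, and $r_e\colon x_s\to v$ if $k(e)\ge1$.
\item[(b)] For each arrow $e\colon s\to t$ of weight $k\ge1$, attach four representables along their spines:
\begin{itemize}
\item[--] one of shape $C_k\circ C_1$ along $(\gamma_k,r_e)$, with inner face $\gamma'_e\colon(x_s,v,\dots,v)\to v$;
\item[--] one of shape $C_1\circ C_k$ along $(a_t,\gamma_k)$, with inner face $\gamma''_e\colon(v,\dots,v)\to x_t$;
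\item[--] one of shape $S_k$, called $\sigma_e$, along $(\gamma''_e,\gamma'_e)$, with inner face $\mu_e\colon(x_s,v,\dots,v)\to x_t$;
\item[--] one of shape $T_{2k-1}$ along $(\mu_e,\gamma_0,\dots,\gamma_0)$.
\end{itemize}
Let $c_e\colon x_s\to x_t$ be the face of the last one obtained by contracting all inner edges.
\item[(c)] For each arrow $e\colon s\to t$, attach a triangle $b_ec_e=1_{x_s}$, called $\theta_e$.
\end{itemize}
\end{defn}

If all weights are at most $1$, then $U[G]$ is a simplicial set. Thus $p_G$ is a cofibration of $\cM$ for every $G$ in the dendroidal cases, and for these $G$ in the linear cases. Every dendrex added in (a), (b) or (c) has an edge coloured by some $x_s$. So a map to $U[G]$ lands in $U$ as soon as it sends all colours to $v$.

Let $e\colon s\to t$ have positive weight. By \eqref{eq:unit}, after step (b) we have in $\tau_d$
\begin{equation}\label{eq:ce}
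c_e=a_tr_e,\qquad\text{and hence}\qquad b_ec_e=a_sr_e.
\end{equation}
After step (c), therefore, $a_s$ has a right inverse. For an arrow of any weight, $b_e$ has a right inverse and $a_s=b_ea_t$, so $a_s$ has a right inverse if $a_t$ does. Since $l_s$ is a left inverse of $a_s$, we obtain:

\begin{lem}\label{lm:inv}
If some directed path starting at $s$ contains an arrow of positive weight, then $a_s$ is invertible in $U[G]$.\qed
\end{lem}

\subsection{Lifting properties}
\begin{lem}\label{lm:exchange}
Let $Z$ be a dendroidal set with a family of composable pairs of $1$-simplices $(c_e,b_e)$ and $(r_e,a_e)$, such that $b_ec_e$ and $a_er_e$ are equal endomorphisms in $\tau_dZ$. Then $Z[b_ec_e=1]$ and $Z[a_er_e=1]$ are connected by a zigzag of inner anodyne maps under $Z$.
\end{lem}

\begin{proof}
After an inner anodyne extension we may assume that $Z$ is a quasi-operad. Then there are $1$-simplices $d_e$ and triangles $b_ec_e=d_e$ and $a_er_e=d_e$ in $Z$. By symmetry it suffices to compare $Z[b_ec_e=1]$ with $Z[1d_e=1]$. For each $e$, attach to $Z$ a $3$-simplex along its faces $012$, $123$ and $03$. These are sent to the triangle $b_ec_e=d_e$, the degenerate triangle $1b_e=b_e$ and the identity, respectively. The face $013$ is a new triangle $b_ec_e=1$, and the face $023$ is a new triangle $1d_e=1$. The resulting object is obtained from $Z[b_ec_e=1]$ by filling horns $\Lambda^1[3]$, and from $Z[1d_e=1]$ by filling horns $\Lambda^2[3]$.
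\end{proof}

\begin{prop}\label{pr:lift}
A square from $p_G$ to a basic fibration $Q'\to Q$ has a filler, provided that every $a_s$ is sent to an invertible $1$-simplex of $Q$. In particular, $p_G$ is a trivial cofibration if every $a_s$ is invertible in $U[G]$.
\end{prop}

\begin{proof}
By (F1) and adjunction we may work in $\dset$. Let $V$ be obtained from $U[G]$ by gluing a copy of $J$ along each $a_s$. By (F4) the map $U[G]\to Q$ extends to $V$, so it suffices to show that $U\to V$ is a weak equivalence.

Let $V'$ be constructed like $V$, except that for arrows $e\colon s\to t$ of positive weight we attach a triangle $a_sr_e=1$ instead of $\theta_e$. By \eqref{eq:ce} and Lemma~\ref{lm:exchange}, $V$ and $V'$ are weakly equivalent under $U$. Let $V''\subset V'$ be obtained by omitting step (b). This inclusion is inner anodyne by (F4).

Finally, $V''$ is built from $U$ as follows. First glue the copies of $J$ at $v$, which creates the colours $x_s$ and the invertible $1$-simplices $a_s$. Then add each $l_s$, each $b_e$, each $r_e$, and each $c_e$ of weight $0$, together with its triangle
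$$l_sa_s=1,\qquad b_ea_t=a_s,\qquad a_sr_e=1,\qquad b_ec_e=1.$$
Each of these additions fills a special horn; for the last one note that $b_e=a_sa_t^{-1}$ is invertible. So $U\to V''$ is a trivial cofibration by (F3) and (F4). The last assertion follows from (F2).
\end{proof}

\subsection{Convex sets of colours}
We also need a way to see that two colours are not isomorphic.

\begin{defn}
A set $W$ of colours of a dendroidal set $K$ is \emph{convex} if the following holds for every dendrex of $K$ with two vertices: if the root and some leaf of the upper vertex have colours in $W$, then so does the inner edge.
\end{defn}

Let $\mathcal R$ be the category whose objects are the sets $\{0\}$ and $\{0,1\}$ and whose morphisms are the maps preserving $0$.

\begin{lem}\label{lm:convex}
A convex set $W$ is closed under isomorphism in $K$. If $K$ is a simplicial set, there is a map $K\to N\mathcal R$ sending the colours in $W$ to $\{0,1\}$ and the other colours to $\{0\}$.
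\end{lem}

\begin{proof}
Assign these sets to the colours. Let a corolla with root in $W$ act as the maximum of its inputs, where $\max\emptyset=0$, and let every other corolla act as the constant $0$. These operations are symmetric and degenerate $1$-simplices act as identities. Consider a dendrex with two vertices and root in $W$. Its inner face acts as the maximum over all leaves. The composite of its outer faces does the same, except that it ignores the leaves of the upper vertex when the inner edge is not in $W$. In that case, by convexity, those leaves only take the value $0$. So we have defined a $\tau_dK$-algebra in sets, and both claims follow.
\end{proof}

\begin{lem}\label{lm:detour}
Let $K\subset U[G]$ be a subobject and $W$ a set of colours of $K$ with $v\notin W$. If $W$ is not convex in $K$, then there is an arrow $e\colon s\to t$ with $x_s\in W$ such that either $\sigma_e\in K$ and $x_t\in W$, or $\theta_e\in K$ and $x_t\notin W$.
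\end{lem}

\begin{proof}
Take a dendrex violating convexity. It is nondegenerate, since in a degenerate one the inner edge has the colour of the root or of the only upper leaf. It does not lie in $U$, so up to an isomorphism of trees it is a face of a cell of Definition~\ref{df:UG}. In the triangles of (a) and in the first two cells of (b), the root or all the leaves have colour $v$. In a face of $T_{2k-1}$ with two vertices, the upper vertex has no leaves. Only $\sigma_e$ and $\theta_e$ remain. Their first leaf, inner edge and root have colours $(x_s,v,x_t)$ and $(x_s,x_t,x_s)$, respectively, and any other leaves have colour $v$.
\end{proof}

\subsection{Fibrations of arbitrary height}
If $G$ has no infinite directed path, define $\rho(s)=\sup\{\rho(t)+1:s\to t\}$ for its vertices, and let $\rho(G)=\sup_s(\rho(s)+1)$ be its \emph{rank}. Every ordinal $\alpha$ is a rank: take the vertices $\beta<\alpha$, with an arrow $\beta\to\beta'$ whenever $\beta'<\beta$. Hence the next result proves part (ii) of Theorem~\ref{th:main} in all six cases.

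\begin{thm}\label{th:height}
Suppose that all arrows of $G$ have weight $1$. Then $p_G\colon\eta\to U[G]$ is a fibration of $\cM$ if and only if $G$ has no infinite directed path. In that case its height is $\rho(G)$.
\end{thm}

\begin{proof}
Let $H\subset G$ be the subgraph traced by an infinite path. Then $p_H$ is a trivial cofibration by Lemma~\ref{lm:inv} and Proposition~\ref{pr:lift}. The inclusion $p_H\to p_G$ has no filler, so $p_G$ is not a fibration.

Suppose now that there is no infinite path. Let $D^\beta\subset U[G]$ be the full subobject on $v$ and the colours $x_s$ with $\rho(s)\ge\beta$. Arrows decrease $\rho$, so by Lemma~\ref{lm:detour} the set $\{x_s:\rho(s)=\beta\}$ is convex in $D^\beta$. By Lemma~\ref{lm:convex}, $D^{\beta+1}\to D^\beta$ is a base change of the inclusion $\eta\to N\mathcal R$ of the object $\{0\}$. This inclusion is a basic fibration in all six cases, because the only isomorphisms of $\mathcal R$ are identities. At limit ordinals the $D^\beta$ are intersections, and $D^{\rho(G)}=\eta$. So $p_G$ is a fibration of height at most $\rho(G)$.

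Conversely, suppose that $\eta$ is a retract over $U[G]$ of the top of a tower $(E^\beta)_{\beta\le\alpha}$. Let $G_\beta$ be the full subgraph on the vertices with $\rho(s)\ge\beta$. We construct compatible maps $U[G_\beta]\to E^\beta$ under $\eta$, starting from the identity. At a limit ordinal we restrict the earlier maps and pass to the limit. For the successor step, note that every vertex $s$ of $G_{\beta+1}$ has an arrow to a vertex of $G_\beta$. So $a_s$ is invertible in $U[G_\beta]$ by Lemma~\ref{lm:inv}. As $E^{\beta+1}\to E^\beta$ is a base change of a basic fibration, Proposition~\ref{pr:lift} lifts $U[G_{\beta+1}]\to E^\beta$ to $E^{\beta+1}$. In the end the inclusion $U[G_\alpha]\to U[G]$ factors through $E^\alpha$, hence through $\eta$. Thus $G_\alpha$ is empty, that is, $\alpha\ge\rho(G)$.
\end{proof}

\begin{rem}
Among fibrations between objects of size at most $\kappa$, every height below $\kappa^+$ therefore occurs, and no height exceeds $\lambda+2$. We do not know the least upper bound for a fixed $\kappa$.
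\end{rem}

\section{Generating trivial cofibrations}
In this section we construct generating sets and prove that their sizes are optimal.

\subsection{Upper bounds}
For a weak equivalence $g$ between countable objects, let $j(g)$ be the first factor of its factorization by the small object argument for $\cI$. It is a trivial cofibration between countable objects. The following is Smith's argument; see \cite[Section~1]{Be}.

\begin{lem}\label{lm:smith}
Let $\mathcal S$ be a set of weak equivalences between countable objects such that every square from a map of $\cI$ to a weak equivalence factors through a member of $\mathcal S$. Then the maps $j(g)$, $g\in\mathcal S$, generate the trivial cofibrations.
\end{lem}

\begin{proof}
A square $i\to g$ with $i\in\cI$ factors through $j(g)$, since the second factor of $g$ is a trivial fibration. Factor a given trivial cofibration as $qk$, where $k$ is a relative cell complex on the maps $j(g)$ and $q$ lifts against them. Then $q$ is a weak equivalence, so every square $i\to q$ factors through some $j(g)$ and has a filler. Thus $q$ is a trivial fibration, and $qk$ is a retract of $k$.
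\end{proof}

Let $\mathcal F\subset\cM^{[1]}$ be a countable full subcategory of maps between finite objects that contains $\cI$ and meets every isomorphism class of such maps. Enumerate its morphisms as $u_0,u_1,\dots$, and enumerate the defects of each of its objects.

\begin{defn}
A finite or infinite sequence $g_0\to g_1\to\cdots$ in $\mathcal F$ with $g_0\in\cI$ is \emph{admissible} if each of its squares $g_m\to g_{n+1}$, $m\le n$, resolves the first $n$ defects of $g_m$. Given $h\colon\NN\to\NN$, the sequence is \emph{$h$-bounded} if each $g_n\to g_{n+1}$ is among $u_0,\dots,u_{h(n)}$.
\end{defn}

\begin{prop}\label{pr:upper}
The colimit $g$ of an infinite admissible sequence is a weak equivalence, and every square from $i\in\cI$ to a weak equivalence $w$ factors through the colimit of such a sequence starting at $i$. Hence the maps $j(g)$, of which there are at most $2^{\aleph_0}$, generate the trivial cofibrations.
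\end{prop}

\begin{proof}
The first claim is Lemma~\ref{lm:defects}(iii). For the second, write $w$ as a filtered colimit of objects of $\mathcal F$, and suppose that $i=g_0\to\dots\to g_n\to w$ has been constructed. The last square factors through some stage of the colimit. By Lemma~\ref{lm:defects}(i) and (ii), the finitely many defects in question are resolved at a later stage, which we take as $g_{n+1}$. The last claim follows from Lemma~\ref{lm:smith}.
\end{proof}

In the linear cases, all sequences with a common bound can be combined into one generator. For $i\in\cI$ and $h\colon\NN\to\NN$, put
$$P_n(i,h)=\prod_{(i=g_0\to\dots\to g_n)}g_n,\qquad P(i,h)=\colim_nP_n(i,h).$$
The product is taken in $\cM^{[1]}$ over the finite set of $h$-bounded admissible sequences of length $n$ starting at $i$. The component of $P_n\to P_{n+1}$ at a sequence is the projection to the factor indexed by its truncation, followed by $g_n\to g_{n+1}$.

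\begin{prop}\label{pr:upperlin}
In the linear cases, $P(i,h)$ is a weak equivalence between countable objects. If $D$ is dominating, then the maps $j(P(i,h))$, with $i\in\cI$ and $h\in D$, generate the trivial cofibrations.
\end{prop}

\begin{proof}
Define $Q_n$ like $P_n$, with $Rg_n$ in place of $g_n$. Both components of the square $P_n\to Q_n$ are weak equivalences by (F1), and the same is true in the colimit by Lemma~\ref{lm:defects}(iii). So it suffices to show that $\colim Q_n$ lifts against $\cI$. A square from a map of $\cI$ to $\colim Q_n$ factors through some $Q_m$, where it consists of one defect of each of finitely many objects $g_m$. Choose $n\ge m$ so that each of these is among the first $n$ defects of its object. By admissibility, the composite square to $Q_{n+1}$ has a filler in every factor, and hence has a filler.

By Proposition~\ref{pr:upper}, a square $i\to w$ factors through the colimit of an infinite admissible sequence $(g_n)$. This sequence is $h$-bounded for some $h\in D$. Projecting to the factors indexed by its truncations gives a factorization $i=P_0(i,h)\to P(i,h)\to\colim g_n\to w$. Now apply Lemma~\ref{lm:smith}.
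\end{proof}

\subsection{Lower bounds}
Let $F=\{m_0<m_1<\cdots\}$ be an infinite set of integers $\ge2$. Let $G_F$ be the graph $0\to1\to2\to\cdots$, weighted as follows. For $m\notin F$ the arrow $m\to m+1$ has weight $0$. For $m\in F$ it has weight $m$ in the dendroidal cases and weight $1$ in the linear cases, and we write $\sigma_m$ for the corresponding dendrex. Put $p_F=p_{G_F}$. By Lemma~\ref{lm:inv} and Proposition~\ref{pr:lift}, $p_F$ is a trivial cofibration. It is not an isomorphism, so it is not a fibration. Therefore \emph{every generating set of trivial cofibrations contains a map that fails to lift against $p_F$.}

\begin{lem}\label{lm:escape}
If $x_n$ is isomorphic to $v$ in a subobject $K\subset U[G_F]$, then there is $m\in F$ with $m\ge n$ such that $K$ contains $x_n,x_{n+1},\dots,x_{m+1}$ and $\sigma_m$.
\end{lem}

\begin{proof}
Let $W$ be the longest run $x_n,x_{n+1},\dots$ of consecutive colours contained in $K$, which may be infinite. By Lemma~\ref{lm:convex}, $W$ is not convex in $K$. The second alternative of Lemma~\ref{lm:detour} contradicts the maximality of $W$, so the first one holds.
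\end{proof}

Let $j\colon A\to B$ be a trivial cofibration and $b$ a colour of $\overline B$. The functor $\tau_d$ preserves filtered colimits, so an isomorphism in $\overline B$ already exists in a finitely generated subobject. By Lemma~\ref{lm:esssurj} we can therefore choose finitely generated subobjects
$$b\in K_0\subset K_1\subset\cdots\subset\overline B$$
such that every colour of $K_\ell$ is isomorphic in $K_{\ell+1}$ to a colour coming from $A$. Fix such a chain for each pair $(j,b)$, and let $h_{j,b}(\ell)\in\NN$ be the number of colours of $K_{\ell+1}$. These choices do not depend on $F$.

\begin{prop}\label{pr:test}
Suppose that $j\colon A\to B$ fails to lift against $p_F$. Then there are a map $\varphi\colon\overline B\to U[G_F]$, a colour $b$ of $\overline B$ and $n\in\NN$ such that:
\begin{itemize}
\item[{\rm (i)}] The image of $\varphi$ contains $\sigma_m$ for infinitely many $m\in F$.
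\item[{\rm (ii)}] $m_\ell\le n+h_{j,b}(\ell)$ for all $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Take a square $j\to p_F$ without a filler. Since $U[G_F]$ is discrete, its bottom map factors through a map $\varphi\colon\overline B\to U[G_F]$. This sends the colours coming from $A$ to $v$. It does not land in $U$, so $\varphi(b)=x_n$ for some $b$ and $n$. For the chain of $(j,b)$, every colour of $\varphi(K_\ell)$ is isomorphic to $v$ in $\varphi(K_{\ell+1})$.

We claim that for each $\ell$ there is $m\in F$ with $m\ge\max(n,m_\ell)$ such that $\varphi(K_{\ell+1})$ contains $x_n,\dots,x_{m+1}$ and $\sigma_m$. For $\ell=0$ this is Lemma~\ref{lm:escape}. If it holds for $\ell$, apply that lemma to $x_{m+1}$ in $\varphi(K_{\ell+2})$. It gives an element of $F$ larger than $m$, hence at least $m_{\ell+1}$, and this proves the claim for $\ell+1$. The claim gives (i) at once, and it gives (ii) because $h_{j,b}(\ell)\ge m+2-n$.
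\end{proof}

\begin{thm}\label{th:dend}
In the dendroidal cases, the least cardinality of a set of generating trivial cofibrations is $2^{\aleph_0}$. It is attained by maps between countable objects.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{pr:upper}. For a map $j\colon A\to B$, put
$$\Sigma(j)=\{m\ge2:\overline B\text{ has a dendrex of shape }S_m\}.$$
We first check that $U[G_F]$ has a dendrex of shape $S_m$, $m\ge2$, only if $m\in F$. Such a dendrex comes from a map of $S_m$ to a tree $T_k$ or to one of the trees used in Definition~\ref{df:UG}. This map is a face up to isomorphism, since $S_m$ has no unary vertices. Apart from the $S_k$ with $k\in F$, all those trees have at most one vertex of arity $\ge2$, and so do their faces. Finally, $S_m$ is a face of $S_k$ only if $m=k$.

By Proposition~\ref{pr:test}(i), if a trivial cofibration $j$ fails to lift against $p_F$, then $\Sigma(j)$ is an infinite subset of $F$. Now choose $2^{\aleph_0}$ infinite sets $F$ with pairwise finite intersections. For instance, number the finite binary words by the integers $\ge2$ and take, for each infinite binary word, the set of its initial segments. For each of these sets $F$, a generating set contains a map that fails to lift against $p_F$, and no map can do so for two of them.
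\end{proof}

\begin{thm}\label{th:lin}
In the linear cases, the least total size of a set of generating trivial cofibrations is $\fd$. It is attained by $\fd$ maps between countable objects.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{pr:upperlin}. Let $\mathcal G$ be a generating set. Given $h\colon\NN\to\NN$, choose $F$ with $m_\ell\ge h(\ell)$ for all $\ell$. Some $j\in\mathcal G$ fails to lift against $p_F$, so by Proposition~\ref{pr:test}(ii) we have $h\le n+h_{j,b}$ for some $b$ and $n$. The functions $n+h_{j,b}$ with $j\in\mathcal G$ thus form a dominating set. Since $\fd$ is uncountable, there are at least $\fd$ pairs $(j,b)$. So the targets of the maps in $\mathcal G$ have at least $\fd$ colours altogether.
\end{proof}

This completes the proofs of Theorems~\ref{th:main} and~\ref{th:main2}.

\section{An application to quasi-categories}
We close with two consequences for the Joyal model structure. The first shows that its fibrations cannot be recognized from finite pieces. It holds in all six cases, with the same proof.

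\begin{cor}
There is a map $p\colon\Delta[0]\to Y$ of countable simplicial sets which is not a fibration of $\qcat$, although its base change along every map from a finite simplicial set to $Y$ is a fibration. Moreover, $p$ is a sequential colimit of fibrations.
\end{cor}

\begin{proof}
Take $p=p_G$, where $G$ is the graph $0\to1\to\cdots$ with all weights equal to $1$. Let $H_n$ be the full subgraph on $\{0,\dots,n\}$. By Theorem~\ref{th:height}, each $p_{H_n}$ is a fibration and their colimit $p_G$ is not. A map from a finite simplicial set to $U[G]$ factors through some $U[H_n]$, and the base change of $p_G$ to $U[H_n]$ is $p_{H_n}$.
\end{proof}

\begin{cor}
The trivial cofibrations of $\qcat$ are not generated by countably many maps between countable simplicial sets. Whether they are generated by $\aleph_1$ such maps is independent of {\rm ZFC}, if {\rm ZFC} is consistent.
\end{cor}

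\begin{proof}
By Theorem~\ref{th:lin}, they are generated by at most $\kappa$ such maps if and only if $\kappa\ge\fd$. The cardinal $\fd$ is uncountable. It equals $\aleph_1$ under the continuum hypothesis, and it is larger than $\aleph_1$ in the Cohen model~\cite{Bl}.
\end{proof}

\end{document}
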